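\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PSO}{\mathrm{PSO}}
\newcommand{\Hyp}{\mathrm{Hyp}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\lc}{\mathrm{lc}}
\newcommand{\pf}[1]{\langle\langle #1\rangle\rangle}

\title{Non-Rational Adjoint Groups:\\ the Dimensions That Occur in $I^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $n\geq 3$ we construct an anisotropic quadratic form $q$ of dimension $7\cdot 2^{n-2}$ in the $n$-th power of the fundamental ideal such that $\PSO(q)$ is not R-trivial, and hence not stably rational. No smaller form in $I^n$ fails R-triviality, and the result proves a conjecture of Archita and Becher. We deduce the complete list of dimensions of anisotropic forms in $I^n$ whose adjoint groups are not R-trivial.
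\end{abstract}

\section{Introduction}

A stably rational linear algebraic group has only one R-equivalence class over each extension of its base field. Merkurjev \cite{ME} computed these classes for adjoint classical groups. In this way he found the first adjoint groups which are not stably rational, among them groups $\PSO(q)$ with $q$ of dimension $6$ and non-trivial discriminant. Gille \cite{GI} then gave examples of dimension $8$ in $I^2$, the square of the fundamental ideal of the Witt ring. For $n=1$ and $n=2$, these are the least dimensions in which a form in $I^n$ can have an adjoint group that is not R-trivial.

Bhaskhar \cite{BH} showed that examples exist in $I^n$ for every $n$. Her recursion starts in dimension $6$ and at least doubles the dimension at each step, so her forms have dimension at least $3\cdot 2^n$. Archita and Becher \cite{AB}, in the version of June 2025 which we quote throughout, give examples of dimension $2^{n+1}-2$ for $n\geq 3$. They also prove that $\PSO(q)$ is R-trivial whenever $q\in I^n$ and $\dim q<7\cdot 2^{n-2}$. For $n=3$ both bounds equal $14$. This leaves two questions.
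\begin{enumerate}
\item Is the bound $7\cdot 2^{n-2}$ attained for every $n\geq 3$? This is conjectured in \cite[Section 3]{AB}.
\item Which dimensions occur altogether?
\end{enumerate}

We answer both. The conjecture is true (Theorem \ref{minimal}). Moreover, for $n\geq 3$, the dimensions of the anisotropic forms $q\in I^n$ with $\PSO(q)$ not R-trivial are exactly
\[2^{n+1}-2^i\quad (1\leq i\leq n-2)\qquad\text{and the even integers }\geq 2^{n+1}\]
(Theorem \ref{main}). In other words, every non-zero dimension of an anisotropic form in $I^n$ occurs, except $2^n$ and $3\cdot 2^{n-1}$.

We start from the $14$-dimensional form of \cite{AB}. It is a sum of seven binary forms, and it is built by Gille's method, which combines Laurent series with the failure of a norm identity in a triquadratic extension. Multiplying it by $\langle 1,s\rangle$ for a new Laurent variable $s$ gives the right dimension in $I^4$, but destroys the obstruction: a similarity factor $\lambda$ becomes a product of norms from the splitting fields generated by $\sqrt{-s}$ and $\sqrt{-s\lambda}$. We therefore multiply the seven binary forms by seven different forms $\langle 1,sc_v\rangle$, with scalars $c_v$ as generic as membership in $I^4$ allows, and we do this $n-3$ times at once.

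The main new point is that the norms from ramified splitting fields can then be controlled. They depend only on classes of zero-cycles on a certain variety, and these classes are all defined over a subfield which is independent of $\lambda$ (Section \ref{norms}). To see this we read off the Chow group of a generic fibre from that of the total space, a device familiar from Karpenko's work on generic flag varieties. The remaining dimensions follow by generic splitting and specialization, in the spirit of Vishik's examples in \cite[Section 7]{KA}.

\section{Notations and Conventions}\label{notation}

Every field has characteristic $0$. We write $W(L)$ for the Witt ring of $L$, $I^n(L)$ for the powers of its fundamental ideal, and $\pf{a_1,\dots,a_n}$ for $\langle 1,a_1\rangle\otimes\dots\otimes\langle 1,a_n\rangle$. The symbol $(a,b)$ denotes a quaternion algebra or its class in the Brauer group, which is written additively.

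The following data are fixed:
\[k=\mathbb{C}(z),\qquad b_1=z,\quad b_2=z-1,\quad b_3=z-2,\qquad M=k(\sqrt{b_1},\sqrt{b_2},\sqrt{b_3}).\]
Let $V=\mathbb{F}_2^3$ and $b_v=b_1^{v_1}b_2^{v_2}b_3^{v_3}$ for $v\in V$. Exponents in $\mathbb{F}_2$ are lifted to $\{0,1\}$, and an index $i\in\{1,2,3\}$ also stands for the $i$-th basis vector. A \textit{line} is a set $\{v,w,v+w\}$ of three non-zero vectors. For an extension $L/k$ put
\[D_v(L)=\{x\in L^{\times}\mid (b_v,x)=0\},\qquad H(L)=N_{ML/L}\left((ML)^{\times}\right)L^{\times 2}.\]
As $-1$ is a square in $L$, we have $2W(L)=0$, and $D_v(L)$ is the group of similarity factors of $\langle 1,b_v\rangle$. If $l/L$ is finite, then $N_{l/L}(H(l))\subseteq H(L)$. By Tsen's theorem, $(b_v,b_w)=0$ for all $v,w$, and $H(k)=k^{\times}$.

A field $K=F((z_1))\dots((z_N))$ is henselian with value group $\mathbb{Z}^N$. Taking leading coefficients defines a homomorphism $\lc:K^{\times}\to F^{\times}$ which is the identity on $F^{\times}$. A finite extension $L/K$ with residue field $l$ contains $K'=l((z_1))\dots((z_N))$, the degree $[L:K']$ is the ramification index, and
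\begin{equation}\label{lc}
\lc\circ N_{K'/K}=N_{l/F}\circ\lc .
\end{equation}
We use Springer's theorem in the following form. Suppose that $m_1,\dots,m_r\in L^{\times}$ have distinct values modulo twice the value group, and that $\phi_1,\dots,\phi_r$ are forms over $l$. Then $m_1\phi_1\perp\dots\perp m_r\phi_r$ is anisotropic (resp.\ hyperbolic) over $L$ if and only if every $\phi_i$ is so over $l$.

Let $Y$ be a smooth geometrically integral $F$-variety and $P\in Y(F)$. Local parameters at $P$ give an embedding $F(Y)\subset F((z_1))\dots((z_N))$, compatible with extensions of $F$. We call it the \textit{expansion at $P$}. Under it, a function invertible at $P$ becomes its value at $P$ times a square.

\section{R-equivalence classes and forms in $I^n$}

Let $q$ be a form of even dimension over $F$. Let $G(q)=\{a\in F^{\times}\mid aq\cong q\}$, and let $\Hyp(q)$ be the group generated by the norms from all finite extensions of $F$ over which $q$ is hyperbolic. Both groups depend only on the Witt class of $q$, and $\Hyp(q)\subseteq\Hyp(q_{F'})$ for any extension $F'/F$. The group $\PSO(q)$ of proper projective similitudes is \textit{R-trivial} if $\PSO(q)(F')/R=\{1\}$ for all $F'/F$. We use three known results.

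\begin{theorem}[Merkurjev, {\cite[Theorem 1]{ME}}]\label{formula}
$\PSO(q)(F)/R\cong G(q)/\Hyp(q)F^{\times 2}$.
\end{theorem}

\begin{theorem}[Karpenko, Vishik; see \cite{KA}]\label{holes}
The non-zero dimensions of anisotropic forms in $I^n(F)$, as $F$ ranges over all fields, are exactly the numbers $2^{n+1}-2^i$ with $1\leq i\leq n$ and the even integers $\geq 2^{n+1}$.
\end{theorem}

\begin{theorem}[Archita--Becher, {\cite[Section 3]{AB}}]\label{lower}
If $q\in I^n(F)$ and $\dim q<7\cdot 2^{n-2}$, then $\PSO(q)$ is R-trivial.
\end{theorem}

The last two results are needed only for the list of dimensions in Theorem \ref{main}.

\section{Lemmata}

The first lemma is the biquadratic norm trick \cite[Lemma 2.1]{PTW}. The cases with $[ML:L]\leq 2$ are obvious.

\begin{lemma}\label{biquadratic}
If $ML=L(\sqrt{b_v},\sqrt{b_w})$, then $D_v(L)\cap D_w(L)=H(L)$.
\end{lemma}

The analogue for three square roots is false, as is known from work of Tignol, of Shapiro, Tignol and Wadsworth \cite{STW}, and of Sivatski. The following example is due to Becher and Rasson \cite[Theorem II]{BR}. We include a proof, which uses a parity argument of Merkurjev (compare \cite[Lemma 3.2]{BR}).

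\begin{lemma}\label{triquadratic}
There are an extension $E/k$ with $[ME:E]=8$ and an element $\lambda\in E^{\times}\setminus H(E)$ which lies in $D_v(E)$ for all $v$.
\end{lemma}

\begin{proof}
Let $\lambda\in k[\xi]$ be the minimal polynomial of $\sqrt{b_1}+\sqrt{b_2}$, and let $k'=k(\xi)$. Then $\lambda$ is a norm from $k'(\sqrt{b_1},\sqrt{b_2})$. Let $B$ be the projective conic over $k'$ with affine equation $X^2-b_3Y^2=\lambda$, and put $E=k'(B)$. Then $[ME:E]=8$, and $\lambda$ lies in $D_1(E)\cap D_2(E)\cap D_3(E)$, hence in every $D_v(E)$. The class $(b_3,\lambda)$ over $k'$ has non-trivial residue at the prime $\lambda$ of $k[\xi]$. So all closed points of $B$ have even degree.

Put $k''=k'(\sqrt{b_3})$, $E'=E(\sqrt{b_3})$ and $\sigma=X+Y\sqrt{b_3}$. Then $E'=k''(\sigma)$. The zero and the pole of $\sigma$ are simple, and they are the two points above the point at infinity $p_\infty\in B$, which has degree $2$.

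Suppose that $\lambda=N_{ME/E}(x)w^2$, and let $f=N_{ME/E'}(x)$. Then $\sigma/(fw)$ has norm $1$ in $E'/E$. By Hilbert 90, $\sigma\in fgE'^{\times 2}$ for some $g\in E^{\times}$. Let $p\in B$ have degree $\equiv 2\pmod 4$, and let $P\in B_{k''}$ lie above $p$. The degree of $P$ over $k''$ is not divisible by $4$, so its residue field does not contain $Mk''$. Hence all points above $P$ in $ME$ have even residue degree, and $f$ has even order at $P$. Therefore $g$ has odd order at $p$ exactly when $p=p_\infty$. This gives $\deg\mathrm{div}(g)\equiv 2\pmod 4$, which is absurd.
\end{proof}

Let $L/k$ be an extension. We call a family $e=(e_v)_{v\neq 0}$ of elements of $L^{\times}$ \textit{additive} if
\[\sum_{v\in\ell}(b_v,e_v)=0\qquad\text{for every line }\ell .\]
The termwise product of additive families is additive. For an extension $l/L$ put
\[U_e(l)=\{u\in l^{\times}\mid ue_v\in D_v(l)\text{ for all }v\neq 0\}.\]

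\begin{lemma}\label{additive}
Let $e$ be an additive family over $L$.
\begin{enumerate}
\item For each line $\ell$ there is $u_0\in L^{\times}$ with $u_0e_v\in D_v(L)$ for all $v\in\ell$.
\item The map $V\to W(L)$ sending $0$ to $0$ and $v\neq 0$ to $e_v\langle 1,b_v\rangle$ is a homomorphism.
\item Assume that $[ML:L]=8$. If $l/L$ is finite and some $b_w$ with $w\neq 0$ is a square in $l$, then $N_{l/L}(U_e(l))\subseteq H(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\ell=\{v,w,v+w\}$. Additivity says that $(b_v,e_ve_{v+w})=(b_w,e_we_{v+w})$. By the common slot theorem \cite[III.4.13]{LA}, this class equals both $(b_v,g)$ and $(b_w,g)$ for some $g\in L^{\times}$. Take $u_0=ge_{v+w}$.

(2) By (1), the sum of the three forms attached to $\ell$ is
\[u_0\langle 1,b_v,1,b_w,1,b_vb_w\rangle=u_0\pf{b_v,b_w}=0 .\]
This suffices, since $2W(L)=0$.

(3) Choose a line $\ell$ not containing $w$, and $u_0$ as in (1). If $u\in U_e(l)$, then $uu_0\in D_v(l)$ for all $v\in\ell$. The square roots of these $b_v$ generate $Ml$ over $l$, so $uu_0\in H(l)$ by Lemma \ref{biquadratic}. Finally, $[l:L]$ is even, so $N_{l/L}(u_0)$ is a square.
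\end{proof}

The last lemma is essentially contained in \cite[Section 5]{BH}.

\begin{lemma}\label{laurent}
Let $q$ be a form of even dimension over $F$, and let $K=F((z_1))\dots((z_N))$. If $a\in F^{\times}$ lies in $\Hyp(q_K)K^{\times 2}$, then it lies in $\Hyp(q)F^{\times 2}$.
\end{lemma}

\begin{proof}
If $q$ is hyperbolic over a finite extension $L/K$, then it is hyperbolic over the residue field $l$. By (\ref{lc}), $\lc(N_{L/K}(L^{\times}))\subseteq N_{l/F}(l^{\times})\subseteq\Hyp(q)$. Now apply $\lc$ to $a$.
\end{proof}

\section{Comparison of some norm groups}\label{norms}

Let $\mathbb{P}^{13}$ have homogeneous coordinates $X_v,Y_v$, where $v\in V\setminus\{0\}$, and put $n_v=X_v^2-b_vY_v^2$. Let $\Omega\subset\mathbb{P}^{13}$ be the open subset on which no $n_v$ vanishes.

Let $F/k$ be an extension with $[MF:F]=8$, and let $e$ be an additive family over $F$. Define a closed subscheme $Z_e\subset\Omega_F$ by the equations
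\begin{equation}\label{equations}
n_v/e_v=n_w/e_w\qquad(v,w\neq 0).
\end{equation}
At any point $P$ of $Z_e$, the common value of the $n_v/e_v$ is an element $u(P)\in U_e(F(P))$, well defined up to squares. Conversely, every element of $U_e(l)$ arises from an $l$-point of $Z_e$. For a closed point $P$ put
\[\nu(P)=N_{F(P)/F}(u(P))\in F^{\times}/H(F),\]
and extend $\nu$ to a homomorphism on zero-cycles. If $l/F$ is finite, the class of any element of $N_{l/F}(U_e(l))$ is thus a value of $\nu$.

\begin{proposition}\label{reciprocity}
The homomorphism $\nu$ factors through the Chow group $\CH_0(Z_e)$.
\end{proposition}

\begin{proof}
Let $C\subset Z_e$ be an integral closed curve and $f\in F(C)^{\times}$. Let $\overline{C}$ be the regular projective model of $C$. It maps to $\mathbb{P}^{13}$, and the preimage $C^0$ of $\Omega$ is the normalization of $C$. Choose $u\in U_e(F(C))$ representing the square class at the generic point of $C$. Weil reciprocity gives
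\[\prod_{p\in\overline{C}}N_{F(p)/F}\left(\partial_p\{f,u\}\right)=1,\]
where $\partial_p$ is the tame symbol. If $\mathrm{ord}_p(u)$ is even, then up to squares $\partial_p\{f,u\}=\overline{u}^{\,\mathrm{ord}_p(f)}$, where $\overline{u}$ is the residue of a unit in the square class of $u$. This applies to all $p\in C^0$, and there $\overline{u}$ represents $u(p)$. Hence the product over $C^0$ represents $\nu(\mathrm{div}_C f)$. It remains to show that the factor at each $p\notin C^0$ lies in $H(F)$.

Suppose that $\mathrm{ord}_p(u)$ is odd. Taking residues in $(b_v,ue_v)=0$ shows that every $b_v$ is a square in $F(p)$. Thus all norms from $F(p)$ lie in $H(F)$.

Suppose that $\mathrm{ord}_p(u)$ is even. Specializing $(b_v,ue_v)=0$ gives $\overline{u}\in U_e(F(p))$. The image of $p$ in $\mathbb{P}^{13}$ satisfies (\ref{equations}) and is not in $\Omega$, so all the $n_v$ vanish at it. Some pair $(X_w,Y_w)$ does not vanish there, so $b_w$ is a square in $F(p)$. By Lemma \ref{additive}(3), $N_{F(p)/F}(\overline{u})\in H(F)$.
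\end{proof}

We now introduce a generic additive family. Let $T=\mathbb{G}_m^7$ over $k$, with coordinates $c_v$ for $v\neq 0$. For each line $\ell$ consider the Azumaya algebra
\[A_\ell=\bigotimes_{v\in\ell}(b_v,c_v)\]
over $T$. Let $S$ be the fibre product over $T$ of the seven Severi--Brauer schemes of the $A_\ell$. This is a smooth geometrically integral $k$-variety, with a $k$-point above $(1,\dots,1)$. The family $c=(c_v)$ is additive over $k(S)$.

\begin{proposition}\label{rigid}
Let $k\subseteq L_0\subseteq L$ with $[ML:L]=8$, and let $d$ be an additive family over $L_0$. Put $F_0=L_0(S)$ and $F=L(S)$. Then for every finite extension $l/F$,
\[N_{l/F}(U_{cd}(l))\subseteq F_0^{\times}H(F).\]
\end{proposition}

\begin{proof}
Let $Z=Z_{cd}$, regarded as a scheme over $F_0$. On zero-cycles of $Z_F$ which are defined over $F_0$, the map $\nu$ takes values in $F_0^{\times}H(F)/H(F)$. By Proposition \ref{reciprocity}, it therefore suffices to show that $\CH_0(Z)\to\CH_0(Z_F)$ is surjective.

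We work over $L_0$ and let the $c_v$ vary. Let $\mathcal{Z}\subset\Omega\times T$ be defined by the equations
\[n_v/(c_vd_v)=n_w/(c_wd_w)\qquad(v,w\neq 0).\]
They express every $c_v$ in terms of $c_1$ and the units $n_v/n_1$ on $\Omega$. Hence $\mathcal{Z}\cong\Omega\times\mathbb{G}_m$ is an open subset of $\mathbb{P}^{13}\times\mathbb{A}^1$. In particular, the ring $\CH^*(\mathcal{Z}_L)$ is generated by the hyperplane class.

Over the function field of $\mathcal{Z}$ there is an element $u$ with $(b_v,uc_vd_v)=0$ for all $v\neq 0$. So over that field
\[[A_\ell]=\sum_{v\in\ell}(b_v,u)+\sum_{v\in\ell}(b_v,d_v)=0.\]
As $\mathcal{Z}$ is regular, the pullback of $A_\ell$ to $\mathcal{Z}$ is the endomorphism algebra of a vector bundle. Thus $\mathcal{X}=\mathcal{Z}\times_T S$ is a fibre product of projective bundles over $\mathcal{Z}$, all defined over $L_0$. By the projective bundle theorem, $\CH^*(\mathcal{X})\to\CH^*(\mathcal{X}_L)$ is surjective.

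The generic fibres of $\mathcal{X}\to S_{L_0}$ and of $\mathcal{X}_L\to S_L$ are $Z$ and $Z_F$ respectively. Restriction to a generic fibre is surjective on Chow groups. Hence the composite
\[\CH^*(\mathcal{X})\to\CH^*(\mathcal{X}_L)\to\CH^*(Z_F)\]
is surjective, and it factors through $\CH^*(Z)$.
\end{proof}

\section{The construction}

Fix $n\geq 3$ and put $j=n-3$. Let $E$ and $\lambda$ be as in Lemma \ref{triquadratic}, and let
\[F_0=k(S^j),\qquad F=E(S^j),\qquad K=F((t_1))((t_2))((t_3))((s_1))\dots((s_j)).\]
We have $[MF:F]=8$. The $j$ factors of $S^j$ provide additive families $c^{(1)},\dots,c^{(j)}$ over $F_0$. For $y\in\mathbb{F}_2^j$, the family $c^y=\prod_i(c^{(i)})^{y_i}$ is also additive. For $x=(v,y)\in V\times\mathbb{F}_2^j$, let $m^x$ be the monomial $t^vs^y$, and define a form over $F$ by
\[q_x=c^y_v\,\langle 1,b_v\rangle\quad\text{if }v\neq 0,\qquad q_x=0\quad\text{if }v=0.\]
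Let $q$ be the orthogonal sum of the forms $m^xq_x$ over $K$. For $n=3$ this is the $14$-dimensional form of \cite{AB}.

\begin{lemma}\label{form}
The form $q$ is anisotropic of dimension $7\cdot 2^{n-2}$, and $\lambda\in G(q)$. In $W(K)$ we have
\begin{equation}\label{pfister}
q=\sum_{i=1}^{3}t_i\,\pf{b_i,\ s_1c^{(1)}_i,\dots,s_jc^{(j)}_i,\ t_{i'},\ t_{i''}},
\end{equation}
where $\{i,i',i''\}=\{1,2,3\}$. In particular, $q\in I^n(K)$.
\end{lemma}

\begin{proof}
There are $7\cdot 2^j$ non-zero forms $q_x$. Each is binary and anisotropic, and has $\lambda$ as a similarity factor. With Springer's theorem this gives the first sentence.

Put $\pi_v=\sum_y s^yq_{(v,y)}\in W(K)$. For $v\neq 0$ this is the Pfister form $\pf{b_v,s_1c^{(1)}_v,\dots,s_jc^{(j)}_v}$. Applying Lemma \ref{additive}(2) to each $c^y$ shows that $\pi_v=v_1\pi_1+v_2\pi_2+v_3\pi_3$. Therefore
\[q=\sum_v t^v\pi_v=\sum_{i=1}^3\pi_i\sum_{v:\,v_i=1}\langle t^v\rangle=\sum_{i=1}^3\pi_i\cdot t_i\pf{t_{i'},t_{i''}}.\qedhere\]
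\end{proof}

\begin{proposition}\label{hyp}
$\lc(\Hyp(q))\subseteq F_0^{\times}H(F)$.
\end{proposition}

\begin{proof}
We first note that
\begin{equation}\label{ally}
N_{l/F}(U_{c^y}(l))\subseteq F_0^{\times}H(F)\qquad\text{for $y\neq 0$ and $l/F$ finite.}
\end{equation}
Indeed, choose $i$ with $y_i=1$. Apply Proposition \ref{rigid} to the $i$-th factor of $S^j$, taking for $L_0$ and $L$ the function fields over $k$ and $E$ of the product of the other factors, and $d=c^y/c^{(i)}$.

Let $L/K$ be a finite extension over which $q$ is hyperbolic. Let $l$ be its residue field and $K'\subseteq L$ as in Section \ref{notation}. Let $\Gamma=\mathbb{Z}^n\subseteq\Gamma'$ be the value groups of $K$ and $L$. Choose a basis $\gamma_1,\dots,\gamma_n$ of $\Gamma$ and positive integers $r_i$ such that the $\gamma_i/r_i$ form a basis of $\Gamma'$. Then $[L:K']=r=r_1\cdots r_n$.

Let $\tau_i$ be the monomial in the $t$'s and $s$'s with value $\gamma_i$. By Hensel's lemma there are $\varpi_i\in L$ and $u_i\in l^{\times}$ with $\varpi_i^{r_i}=u_i\tau_i$. Modulo squares, $L^{\times}$ is generated by $l^{\times}$ and the $\varpi_i$. Their norms are
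\begin{equation}\label{normformula}
N_{L/K'}(\alpha)=\alpha^r\quad(\alpha\in l^{\times}),\qquad N_{L/K'}(\varpi_i)=(\pm u_i\tau_i)^{r/r_i}.
\end{equation}
The kernel of $\Gamma/2\Gamma\to\Gamma'/2\Gamma'$ is spanned by the $\gamma_i$ with $r_i$ even. We distinguish three cases.

\medskip\noindent\textbf{Case I: all $r_i$ are odd.} By Springer's theorem every $q_x$ is hyperbolic over $l$, so $l$ contains $M$. By (\ref{lc}), $\lc(N_{L/K}(L^{\times}))\subseteq N_{l/F}(l^{\times})\subseteq H(F)$.

\medskip\noindent\textbf{Case II: at least two $r_i$ are even.} By (\ref{normformula}), all norms from $L$ are squares.

\medskip\noindent\textbf{Case III: exactly one $r_i$ is even,} say $r_1$. Put $u=u_1$. By (\ref{lc}) and (\ref{normformula}), the group $\lc(N_{L/K}(L^{\times}))$ is generated modulo squares by $N_{l/F}(u)$.

Let $a=(v_0,y_0)\neq 0$ be the class of $\gamma_1$ in $\Gamma/2\Gamma=V\times\mathbb{F}_2^j$. Then $m^a\in uL^{\times 2}$. By Springer's theorem, $q_x\perp uq_{x+a}$ is hyperbolic over $l$ for every $x$. If $v_0\neq 0$, the choice $x=0$ shows that $b_{v_0}$ is a square in $l$. So in any case $b_{w+v_0}\in b_wl^{\times 2}$ for all $w$. For $w\neq 0$, the choice $x=(w+v_0,0)$ now gives
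\[\langle 1,b_w\rangle\cong uc^{y_0}_w\langle 1,b_w\rangle\quad\text{over }l .\]
That is, $u\in U_{c^{y_0}}(l)$. If $y_0\neq 0$, then $N_{l/F}(u)\in F_0^{\times}H(F)$ by (\ref{ally}). If $y_0=0$, then $v_0\neq 0$, and $N_{l/F}(u)\in H(F)$ by Lemma \ref{additive}(3).
\end{proof}

\begin{theorem}\label{minimal}
For every $n\geq 3$, the anisotropic form $q\in I^n(K)$ of dimension $7\cdot 2^{n-2}$ satisfies
\[\lambda\in G(q)\setminus\Hyp(q)K^{\times 2}.\]
Hence $\PSO(q)(K)/R\neq\{1\}$, and $\PSO(q)$ is not stably rational over $K$.
\end{theorem}

\begin{proof}
By Lemma \ref{form}, Proposition \ref{hyp} and Theorem \ref{formula}, it is enough to prove that $\lambda\notin F_0^{\times}H(F)$. Expansion at a $k$-point of $S^j$ gives compatible embeddings
\[F_0\subset k((z_1))\dots((z_N)),\qquad F\subset E((z_1))\dots((z_N)).\]
The resulting leading coefficient map $F^{\times}\to E^{\times}$ fixes $\lambda$ and sends $F_0^{\times}$ into $k^{\times}$. By (\ref{lc}) it sends $H(F)$ into $H(E)$. So $\lambda\in F_0^{\times}H(F)$ would give $\lambda\in k^{\times}H(E)$. But $k^{\times}=H(k)\subseteq H(E)$, and $\lambda\notin H(E)$.
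\end{proof}

\section{Conclusion}

\begin{theorem}\label{main}
Let $n\geq 3$ and $d\geq 1$. The following are equivalent.
\begin{enumerate}
\item Over some field there is an anisotropic form $\phi$ of dimension $d$ in $I^n$ such that $\PSO(\phi)$ is not R-trivial.
\item Over some finitely generated extension $L$ of $\mathbb{Q}$ there is an anisotropic form $\phi\in I^n(L)$ of dimension $d$ with $\PSO(\phi)(L)/R\neq\{1\}$.
\item Either $d=2^{n+1}-2^i$ with $1\leq i\leq n-2$, or $d$ is even and $d\geq 2^{n+1}$.
\end{enumerate}
In particular, the least such $d$ is $7\cdot 2^{n-2}$.
\end{theorem}

\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by Theorems \ref{holes} and \ref{lower}. Assume (3). By Theorem \ref{holes} there is an anisotropic form $\psi\in I^n(K_1)$ of dimension $d$ over some field $K_1$. Choose $m\geq 3$ such that $\psi$ is Witt equivalent to a sum of $m$ scaled $n$-fold Pfister forms, some of which may be hyperbolic. Then $d\leq 2^nm$.

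Take independent variables $\mu,\alpha_i,x_i,y_i,a_{i2},\dots,a_{in}$ for $1\leq i\leq m$. Let $\Phi$ be the orthogonal sum of the $m$ forms
\[\alpha_i\,\pf{\mu y_i^2-x_i^2,\ a_{i2},\dots,a_{in}}.\]
We regard it as a form over the open subset $\mathcal{A}$ of affine space over $\mathbb{Q}$ on which $\mu$ and all diagonal entries of $\Phi$ are invertible. Since $\langle 1,\mu y_i^2-x_i^2\rangle$ represents $\mu y_i^2$, we have $\mu\in G(\Phi)$ over $\mathbb{Q}(\mathcal{A})$.

We single out two points of $\mathcal{A}$.
\begin{itemize}
\item There is a $K_1$-point at which $\mu=1$ and $\Phi$ is Witt equivalent to $\psi$, because every scalar is a difference of two squares.
\item There is a $K$-point at which $\mu=\lambda$ and $\Phi$ is Witt equivalent to the form $q$ of Theorem \ref{minimal}. Indeed, $(b_i,\lambda)=0$ and $-1$ is a square in $K$, so each $b_i$ has the form $\lambda y_i^2-x_i^2$. Use (\ref{pfister}) for the first three summands, and take $x_i=1$, $y_i=0$ for the others.
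\end{itemize}

Let $Y\to\mathcal{A}$ be the scheme of totally isotropic subspaces of $\Phi$ of dimension $(2^nm-d)/2$. As $d>0$, it is a smooth geometrically integral $\mathbb{Q}$-variety. Since $\dim\psi=d$ and $\dim q\leq d$, both points lift to $Y$. Let $L=\mathbb{Q}(Y)$, and let $\phi$ be the anisotropic part of $\Phi_L$. Then $\phi\in I^n(L)$, $\dim\phi\leq d$ and $\mu\in G(\phi)$.

Expansion at the first point embeds $L$ in an iterated Laurent series field over $K_1$. There $\phi$ becomes Witt equivalent to $\psi$, which stays anisotropic. Hence $\dim\phi=d$.

Expansion at the second point embeds $L$ in an iterated Laurent series field over $K$. There $\phi$ becomes Witt equivalent to $q$, and $\mu$ becomes $\lambda$ times a square. By Lemma \ref{laurent} and Theorem \ref{minimal}, $\mu\notin\Hyp(\phi)L^{\times 2}$. Theorem \ref{formula} now gives (2).
\end{proof}

\begin{remark}\normalfont
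The examples above are not stably rational, but the lower bound concerns R-triviality only. We do not decide whether $\PSO(q)$ is stably rational for every $q\in I^n$ of dimension $3\cdot 2^{n-1}$.
\end{remark}

\end{document}
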